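\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{notn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Nr}{\mathrm{Nr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Ta}{\mathrm{Ta}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fE}{\mathfrak E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
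\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\G}{\Gamma}
\newcommand{\bs}{\backslash}

\begin{document}

\title[The kernel of Jacquet-Langlands isogeny]
{On the kernel of Jacquet-Langlands isogeny over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $x$ and $y$ be primes of $\F_q[T]$ of degrees $1$ and $2$. Papikian conjectured that the Jacobian $J^{xy}$ of the modular curve of $\mathcal D$-elliptic sheaves is the quotient of the Drinfeld Jacobian $J_0(xy)$ by a cyclic cuspidal subgroup $\cC_0$ of order $q^2+1$. We determine all homomorphisms $J_0(xy)\to J^{xy}$ and prove that $\cC_0$ is the intersection of their kernels. The conjecture itself has counterexamples for every odd $q$ and for $q=8$. We decide exactly when it holds locally at every prime, and identify the remaining obstruction with an explicit ideal class of the Hecke algebra.
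\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Ribet \cite{RibetIsogeny}, the Jacobian of the Shimura curve of discriminant $N$ is isogenous to the new quotient of $J_0(N)$. For certain $N$, Ogg \cite{Ogg} predicted that one such isogeny has a specific group of cuspidal divisors as its kernel. Helm \cite{Helm} studied these isogenies away from the Eisenstein primes. Klosin and Papikian \cite{KP} found counterexamples to Ogg's prediction, but it is still expected to hold when $J_0(N)$ has no old part; see \cite[\S2]{AHP}. This paper concerns the corresponding question over function fields, for an infinite family of Jacobians with no old part.

\vspace{0.1in}

Let $q$ be a power of a prime $p$, $A=\F_q[T]$, and $F=\F_q(T)$. For a place $v$ of $F$ we write $F_v$, $\cO_v$ and $q_v$ for the completion, its ring of integers, and the order of the residue field. The pole of $T$ is denoted by $\infty$.

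\begin{notn}
We fix primes $x$ and $y$ of $A$ of degrees $1$ and $2$. After a translation of $T$,
$$
x=T,\qquad y=T^2+aT+b.
$$
We call $y$ \textit{exceptional} if $q$ is odd and $b$ is a square in $\F_q$. Let $J=J_0(xy)$ be the Jacobian of the Drinfeld modular curve $X_0(xy)$. Let $J'=J^{xy}$ be the Jacobian of the modular curve of $\mathcal D$-elliptic sheaves attached to the quaternion algebra $D$ ramified at $x$ and $y$. Let $\cC_0\subset J(F)$ be the group generated by the cuspidal divisor $[y]-[\infty]$; it has order $q^2+1$.
\end{notn}

The abelian varieties $J$ and $J'$ have dimension $q$ and are isogenous over $F$.

\begin{conj}[Papikian {\cite[Conj. 7.3]{Pap}}]\label{conj}
Some isogeny $J\to J'$ has kernel $\cC_0$.
\end{conj}

Papikian proved this for $q=2$ \cite[Thm. 7.12]{Pap}. The strongest later result that we know is due to Papikian and Wei \cite[Thm. 1.2]{PW1}. They deduce the conjecture from two hypotheses: that the integral harmonic cochains on the two curves form isomorphic modules over the Hecke algebra $\T$, and that $\T$ is Gorenstein at the Eisenstein primes dividing $q^2+1$. They verify these by computer for several $y$ with $q\leq 7$ prime.

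We describe all homomorphisms $J\to J'$, with no hypothesis. The answer involves a pencil of plane conics $Q_t$ over $\F_q$ which degenerates at the roots of $xy$, the conic $Q_0$ being a pair of conjugate lines; see $\S$\ref{ssOrder}. Let $S$ be the set of $q+1$ rational points of $Q_\infty$. For $t\in\F_q$ and $s,s'\in S$, put
\begin{equation}\label{eqB}
B_t(s,s')=\#\{\text{rational points of $Q_t$ on the line }\overline{ss'}\},
\end{equation}
where $\overline{ss}$ is the tangent to $Q_\infty$ at $s$. The symmetric matrices $B_t$ act on
$$
M:=\Z^S/\Z\one,\qquad \one=(1,\dots,1).
$$
We will see that they form a $\Z$-basis of a ring which is identified with $\T$. For $\theta\in M$ let $n(\theta)=[M:\T\theta]$. When finite, this is the absolute value of the determinant of the $q$ vectors $B_t\theta$.

\begin{thm}\label{thmMain}\hfill
\begin{itemize}
\item[(i)] There is an isomorphism of $\T$-modules $\Hom(J,J')\cong M$. An element $\theta\in M$ is an isogeny if and only if $n(\theta)$ is finite, and then its degree is $(q^2+1)n(\theta)^2$.
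\item[(ii)] The intersection of the kernels of all homomorphisms $J\to J'$ is $\cC_0$.
\item[(iii)] Assume $y$ is not exceptional. For every $N\geq 1$ there is an isogeny $J\to J'$ with kernel $\cC_0\times H$, where $H$ has order prime to $N$. The module $M$ is invertible, and an isogeny $J^h\to (J')^h$ with kernel $\cC_0^h$ exists if and only if $h$ annihilates the class of $M$ in the finite group $\Pic(\T)$.
\item[(iv)] Assume $y$ is exceptional. The greatest common divisor of the degrees of the isogenies $J\to J'$ is $4^k(q^2+1)$ with $k\geq 1$, and $k=1$ if $q\equiv 1\pmod 4$. Moreover, $J/\cC_0$ is not isomorphic to its dual, so it is not a Jacobian.
\end{itemize}
\end{thm}

Thus Conjecture \ref{conj} holds if and only if $y$ is not exceptional and the class of $M$ is trivial. For odd $q$, exactly $(q-1)^2/4$ of the $q(q-1)/2$ primes $y$ are exceptional, so the conjecture fails for every odd $q$. The same is therefore true of its generalization \cite[Conj. 9.3]{PW1}. One might hope to repair the conjecture by excluding the exceptional $y$. The next theorem shows that this is impossible, even in characteristic $2$, so the group $H$ in (iii) cannot be removed.

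\begin{thm}\label{thmEx}
Conjecture \ref{conj} is true for $q=4$ and every $y$. It is false for $q=5$, $y=T^2+2$, and for $q=8$, $y=T^2+T+1$, although these $y$ are not exceptional.
\end{thm}

We do not obtain a closed formula for the class of $M$, or for $k$ when $q\equiv 3\pmod 4$; both are determined by the matrices (\ref{eqB}). As an application of Theorem \ref{thmMain}, we determine an optimal elliptic curve which was found in \cite{Pap} only under Conjecture \ref{conj} (Corollary \ref{corOpt}).

The idea of comparing $J$ and $J'$ through their uniformizations at $\infty$ is taken from \cite{PW1}, and that of studying all homomorphisms at once as a Hecke module is taken from \cite{Helm}. Lemma \ref{lemSwitch} is a variant of Ribet's comparison of character groups, and our argument at the non-Eisenstein primes is of the kind used in level lowering \cite{Ribet90}. Explicit Hecke matrices similar to (\ref{eqB}) were given for the split algebra by Kontsevich \cite{Kont}. At the prime $2$ we use the classical relation between Poncelet's construction and curves of genus one.

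\section{Preliminaries}

\subsection{Toric reduction}\label{ssToric}
Both $J$ and $J'$ have good reduction outside $x,y,\infty$ and toric reduction at these three places; the reduction at $\infty$ is split \cite{Pap}. We recall some consequences; see \cite[Ch. 6]{FvdP} and \cite{SGA7}. A prime on a symbol will indicate the corresponding object for $J'$.

Let $v\in\{y,\infty\}$. Over an unramified extension of $F_v$, the variety $J$ is the analytic quotient of a torus $Y_v\otimes\mathbb G_m$ by a lattice $L_v$. The valuation embeds $L_v$ into $Y_v$, and $Y_v/L_v$ is the component group $\Phi_v$. The monodromy pairing is a positive definite form on $Y_v\otimes\Q$, for which $L_v$ and $Y_v$ are dual lattices. For $\ell\neq p$ the Tate module $\Ta_\ell$ of $J$ sits in an exact sequence
\begin{equation}\label{eqTate}
0\to Y_v\otimes\Z_\ell(1)\to \Ta_\ell\to L_v\otimes\Z_\ell\to 0
\end{equation}
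of modules over the decomposition group, whose outer terms are unramified. We usually omit the twist. A point of $J(F)[\ell]$ lies in $Y_v/\ell Y_v$ if and only if its image in $\Phi_v$ is zero.

Homomorphisms $J\to J'$ over $F_\infty$ correspond to those maps $Y_\infty\to Y'_\infty$ for which the induced map of tori carries $L_\infty$ into $L'_\infty$. All the constructions above are functorial, and an isogeny $\varphi:J\to J'$ satisfies
\begin{equation}\label{eqDeg}
\deg\varphi=[Y'_v:\varphi Y_v]\,[L'_v:\varphi L_v]=[Y'_v:\varphi Y_v]^2\,\frac{\#\Phi_v}{\#\Phi'_v}.
\end{equation}

Let $\G$ be the unit group of a maximal $A$-order in $D$, and let $\cT$ be the Bruhat-Tits tree of $\mathrm{PGL}_2(F_\infty)$.

\begin{thm}[{\cite[\S\S5--6]{Pap}}]\label{thmPap}\hfill
\begin{itemize}
\item[(i)] $\Phi_\infty\cong\Phi'_y\cong\Z/(q^2+1)(q+1)\Z$ and $\Phi_y\cong\Phi'_\infty\cong\Z/(q+1)\Z$.
\item[(ii)] The cuspidal divisor group $\cC\subset J(F)$ surjects onto $\Phi_y$ with kernel $\cC_0$, and $\cC_0$ injects into $\Phi_\infty$.
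\item[(iii)] The dual graph $\G\bs\cT$ of the quaternionic curve at $\infty$ has two vertices, joined by $q+1$ edges of length $1$.
\end{itemize}
\end{thm}

\subsection{Hecke algebra}\label{ssHecke}
Let $\T\subset\End(J)$ be the ring generated by the Hecke operators $T_v$, $v\neq\infty$. The Eisenstein ideal $\fE$ is generated by the elements $T_v-q_v-1$, $v\neq x,y,\infty$. The Atkin-Lehner involutions satisfy $W_xW_y=-1$ on $J$, because their product is the hyperelliptic involution \cite[Thm. 20]{Schweizer}.

\begin{thm}[{\cite[Thms. 1.2, 1.4, Cor. 2.7]{PW2}}]\label{thmPW}\hfill
\begin{itemize}
\item[(i)] The ring $\T$ is generated by the $T_v$ with $v\neq x,y,\infty$, and is spanned over $\Z$ by the $T_{T-t}$, $t\in\F_q$. For $v=x,y$ we have $T_v=-W_v$.
\item[(ii)] As $\T$-modules, $Y_\infty\cong\T$ and $\Phi_\infty\cong\T/\fE$.
\end{itemize}
\end{thm}

We fix an identification $Y_\infty=\T$; then $L_\infty=\fE$. The Hecke operators are self-adjoint for the monodromy pairing, so $\T\otimes\Q$ is a product of number fields. Every faithful $\T\otimes\Q$-module of dimension $q$ is therefore free of rank one. The maximal ideals containing $\fE$ are called \textit{Eisenstein}. They are the ideals $\fm_\ell=(\fE,\ell)$ for the primes $\ell\mid(q^2+1)(q+1)$. A subscript $\fm$ denotes completion at a maximal ideal $\fm$ of $\T$.

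For $v\neq x,y,\infty$ we have the Eichler-Shimura relation
\begin{equation}\label{eqES}
T_v=\Frob_v+q_v\Frob_v^{-1}\quad\text{on }\Ta_\ell.
\end{equation}
It shows that $\fE$ annihilates $\cC$, hence also $\Phi_y$.

There is an $F$-isogeny $J\to J'$ commuting with the Hecke correspondences away from $xy$; see \cite[\S7]{Pap} and \cite[\S9]{PW1}. By Theorem \ref{thmPW}(i), $\T$ thus acts on $J'$. The module $L'_\infty$ is the Hecke module of $\Z$-valued $\G$-invariant harmonic cochains on $\cT$.

\begin{lem}\label{lemHom}
Every homomorphism $J\to J'$ over $\bar F$ is defined over $F$ and is $\T$-linear. Also, $\End_{\bar F}(J)=\T$.
\end{lem}
\begin{proof}
The absolute Galois group $G_F$ acts on these homomorphisms through a finite quotient. Each inertia group acts unipotently on the Tate modules, hence trivially on the homomorphisms. The decomposition group at $\infty$ acts trivially because the tori are split. These subgroups generate $G_F$ as a closed normal subgroup, so all homomorphisms are defined over $F$. The same holds for endomorphisms of $J$. By (\ref{eqES}) the latter commute with $\T$, and they act faithfully on $Y_\infty=\T$, so they lie in $\T$. Composing with a Hecke equivariant isogeny $J'\to J$ gives the remaining claim.
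\end{proof}

\begin{lem}\label{lemIrr}
Assume $\fm$ is not Eisenstein and $p\notin\fm$. Then $\Ta_\fm/\fm\Ta_\fm$ is an irreducible representation of $G_F$ of dimension $2$ over $\T/\fm$, in which $Y_\infty/\fm Y_\infty$ is a line.
\end{lem}
\begin{proof}
We have $L_{\infty,\fm}=Y_{\infty,\fm}=\T_\fm$, so everything except irreducibility follows from (\ref{eqTate}). On a stable line, $G_F$ would act by an everywhere unramified character $\psi$ with $\psi(\Frob_\infty)\in\{1,q\}$. Such a character comes from the constant field, so $\psi(\Frob_v)\in\{1,q_v\}$. Then (\ref{eqES}) gives $\fE\subset\fm$, a contradiction.
\end{proof}

\section{Hecke operators on $J^{xy}$}

\subsection{A maximal order}\label{ssOrder}
Let $Q_0,Q_\infty$ be ternary quadratic forms over $\F_q$, and put $Q_t=Q_0+tQ_\infty$. We use the same letter for a form and for its conic. We require that
\begin{itemize}
\item[(a)] the half-discriminant $d\in A$ of $Q_T$ generates the ideal $xy$;
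\item[(b)] $Q_0$ is an anisotropic binary form in two independent linear forms.
\end{itemize}
Such pencils exist. For $q$ even, take $Q_\infty=Z_1Z_3+Z_2^2$ and
\begin{equation}\label{eqEven}
Q_0=(Z_1+\sqrt a\,Z_2)^2+\sqrt b\,(Z_1+\sqrt a\,Z_2)Z_3+cZ_3^2,
\end{equation}
with $c\in\F_q$ chosen so that (b) holds. Then $d=ab+(a+T)(b+T^2)=xy$. For $q$ odd, let $\xi\in\F_{q^2}$ be a root of $y$, and take
$$
Q_T(z,Z)=\Tr_{\F_{q^2}/\F_q}\big(c(T-\xi)z^2\big)+TZ^2\quad\text{on }\F_{q^2}\oplus\F_q.
$$
The determinant of the binary form $\Tr(ez^2)$ is a fixed nonzero multiple of the norm of $e$. So (a) holds for all $c\in\F_{q^2}^\times$, and (b) holds for a suitable $c$.

By (b), the only rational point of $Q_0$ is its vertex $R_0$. We have $Q_\infty(R_0)\neq0$, since otherwise $T^2\mid d$. Any vector $z\equiv R_0\pmod T$ over $\cO_x$ satisfies $Q_T(z)\equiv TQ_\infty(R_0)\pmod{T^2}$, so $Q_T$ is anisotropic over $F_x$. In particular, two distinct conics of the pencil have no common rational point. The conic $Q_T$ has good reduction outside $x,y$; its reduction at $\infty$ is $Q_\infty$. Since a quaternion algebra ramifies at an even number of places, the even Clifford algebra of $Q_T$ over $F$ is $D$. The even Clifford algebra $\Lambda$ over $A$ has reduced discriminant $d$ \cite[Ch. 22]{Voight}, so it is a maximal order. We take $\G=\Lambda^\times$.

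The group $D^\times$ acts on the conic $Q_T$ by conjugation in the Clifford algebra. The smooth model $T^{-1}Q_T=0$ over $\cO_\infty$ determines a vertex $o$ of $\cT$, and the edges leaving $o$ correspond to the points of $S=Q_\infty(\F_q)$. By Theorem \ref{thmPap}(iii), these edges represent each edge of $\G\bs\cT$ exactly once. Hence $L'_\infty$ is the lattice of functions $S\to\Z$ with sum zero, with the standard scalar product, and
$$
Y'_\infty=\Z^S/\Z\one=M.
$$
We write $[s]$ for the basis vector attached to $s\in S$.

\subsection{Hecke matrices}
For a square-free ideal $\mathfrak a$ of $A$, consider the operator $f(e)\mapsto\sum_\gamma f(\gamma e)$ on $\G$-invariant functions on the oriented edges of $\cT$, where $\gamma$ runs through
$$
\G\bs\{\gamma\in\Lambda\ |\ \Nr(\gamma)A=\mathfrak a\}.
$$
These operators are multiplicative in $\mathfrak a$. For a prime $v\neq x,y$ one gets $T_v$, which has $q_v+1$ terms. For $v=x,y$ there is one term, and one gets an involution $W'_v$.

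\begin{prop}\label{propB}
After restriction of functions to the edges leaving $o$, the operator $W'_y$ is given by $B_0$, and $T_{T-t}W'_xW'_y$ is given by $B_t$ for $t\neq0$. On $M$ we have $T_{T-t}=-B_t$ for all $t\in\F_q$.
\end{prop}
\begin{proof}
Let $\langle\ ,\ \rangle$ be the bilinear form of $Q_T$, and let $e_1,e_2,e_3$ be the standard basis. In the Clifford algebra over $A$, the element
$$
\delta=2e_1e_2e_3-\langle e_2,e_3\rangle e_1+\langle e_1,e_3\rangle e_2-\langle e_1,e_2\rangle e_3
$$
is central and has square $-d$. (These are universal identities, which can be checked in characteristic zero by diagonalizing.) Let $R\in\F_q^3$ represent a point of $Q_t$. Then $Q_T(R)=(T-t)Q_\infty(R)$ with $Q_\infty(R)\neq0$. Hence $\gamma_R:=\delta R\in\Lambda$ has reduced norm generating $xy(T-t)$. Conjugation by $\gamma_R$ is the map
$$
\rho_R(z)=-z+\frac{\langle z,R\rangle}{Q_T(R)}R.
$$
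This involution is integral at $\infty$, so it fixes $o$. Its reduction $\iota_R$ sends $s\in S$ to the second point where the line $\overline{Rs}$ meets $Q_\infty$. Thus
\begin{equation}\label{eqInv}
B_t=\sum_{R\in Q_t(\F_q)}\iota_R.
\end{equation}

For $t=0$, the element $\gamma_{R_0}/x$ lies in $\Lambda$ and its norm generates $y$, so $B_0=W'_y$. Let $t\neq0$ and $v=T-t$. Since $\G$ preserves $\cO_v^3$, the coset $\G\gamma_R$ determines the lattice
$$
\{z\in\cO_v^3\ |\ \rho_R(z)\in\cO_v^3\}=\{z\in\cO_v^3\ |\ \langle z,R\rangle\equiv0\bmod v\}.
$$
This lattice determines the tangent to the smooth conic $Q_t$ at $R$, hence $R$ itself. So the $q+1$ elements $\gamma_R$ represent all the cosets occurring in $T_vW'_xW'_y$, which proves the first claim.

At $v=x,y$, the Jacquet-Langlands correspondence matches an unramified character $\psi\circ\Nr$ with the twist of the special representation by $\psi$. The Atkin-Lehner involution acts on the Iwahori-fixed line of the latter by $-\psi(\pi_v)$, where $\pi_v$ is a uniformizer. Therefore $W'_v$ acts on harmonic cochains as $-W_v\in\T$. This gives $W'_xW'_y=-1$ and $W'_y=W_x=-T_x$.
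\end{proof}

From now on we regard the $B_t$ as elements of $\T$. A secant of $Q_\infty$ has $q-1$ rational points off this conic, and a tangent has $q$. Hence $\sum_{t\in\F_q}B_t=1$ on $M$, and $\T$ is spanned by $1$ and the $B_t$ with $t\neq0$. It follows that
\begin{equation}\label{eqml}
\fm_\ell=(\ell,\ B_t\ |\ t\neq0)\qquad\text{if }\ell\mid q+1.
\end{equation}
The sum of the coordinates identifies $\Phi'_\infty$ with $\Z/(q+1)\Z$, on which $B_t$ acts by zero for $t\neq0$. Thus
\begin{equation}\label{eqPhi}
\Phi'_\infty\cong\T/(\fE,q+1).
\end{equation}
We identify $\theta\in M$ with the $\T$-linear map $Y_\infty\to Y'_\infty$ sending $1$ to $\theta$. By (\ref{eqPhi}), this map carries $L_\infty=\fE$ into $L'_\infty$.

\subsection{Supersingular points}
The next lemma realizes $M$ on the Jacobian $J$.

\begin{lem}\label{lemSwitch}
There is an automorphism $\alpha$ of $\T$, fixing each $\fm_\ell$ with $\ell\mid q+1$, and an $\alpha$-semilinear isomorphism $Y_y\cong M$.
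\end{lem}
\begin{proof}
The fiber of $X_0(xy)$ at $y$ is a union of two lines, crossing at the set $\Sigma$ of supersingular points of $X_0(x)$ \cite[Prop. 5.1]{Pap}. So $Y_y=\Z^\Sigma/\Z\one$, and $T_v$ acts by summing over $v$-isogenies for $v\neq x,y,\infty$. By the Deuring correspondence \cite[\S4]{Gekeler}, $\Sigma$ with these operators is the adelic class set of an Eichler order of level $x$ in the quaternion algebra ramified at $y$ and $\infty$.

The automorphism $T\mapsto b/T$ of $F$ fixes the place $y$, interchanges $x$ and $\infty$, and sends the place $T-t$ to $T-b/t$. It therefore identifies $\Sigma$ with
$$
G(F)\bs G(\mathbb A_F)/G(F_x)U,\qquad G=D^\times/F^\times,
$$
where $U$ is an Iwahori subgroup at $\infty$ and is the image of $\Lambda_v^\times$ at each finite place $v$. By strong approximation, this is the set of oriented edges of $\G\bs\cT$ modulo $W'_x$. Since $\deg(x)$ is odd, $W'_x$ interchanges the two vertices, and we obtain a bijection $\Sigma\cong S$.

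On $W'_x$-invariant functions we have $T_v=W'_y\cdot T_vW'_xW'_y$. By Proposition \ref{propB}, the resulting isomorphism $Y_y\cong M$ carries $T_{T-t}$ to $B_0B_{b/t}$ for $t\neq0$. These operators, together with $1=B_0^2$, span $B_0\T=\T$. This defines $\alpha$, which fixes $\fm_\ell$ for $\ell\mid q+1$ by (\ref{eqml}).
\end{proof}

\section{Local structure of $M$}

\subsection{Primes other than $\fm_2$}
Note that the Eisenstein prime $\fm_2$ exists only when $q$ is odd.

\begin{prop}\label{propFree}
If $\fm\neq\fm_2$, then $M_\fm\cong\T_\fm$.
\end{prop}
\begin{proof}
Suppose first that $\fm=\fm_\ell$ with $\ell$ an odd divisor of $q+1$. Take $\theta=[s]$. The induced map $\Phi_\infty\to\Phi'_\infty$ is surjective. Since $\ell\nmid q^2+1$, it is bijective on the $\ell$-primary parts. The adjoint $\theta^*$ with respect to the monodromy pairings carries $Y'_\infty$ into $Y_\infty$ and $L'_\infty$ into $L_\infty$, and induces the dual map $\Phi'_\infty\to\Phi_\infty$. Hence $\theta^*\theta\in\T$ acts bijectively on $(\T/\fE)_\fm\neq0$, so it is a unit in $\T_\fm$. Thus $\T_\fm\theta$ is a direct summand of $M_\fm$, and the two are equal by comparison of ranks.

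By Lemma \ref{lemSwitch}, it remains to show that $Y_{y,\fm}$ is cyclic whenever $\fm$ is not one of the $\fm_\ell$ with $\ell\mid q+1$. For such $\fm$ we have $\Phi_{y,\fm}=0$, that is, $L_{y,\fm}=Y_{y,\fm}$. There are three cases.

(1) Suppose $p\in\fm$. Uniformization gives $\T$-linear isomorphisms $\Lie(J)\otimes_F\bar F_v\cong Y_v\otimes_\Z\bar F_v$. So $\dim_{\F_p}Y_v/\fm Y_v=\dim_F\Lie(J)/\fm\Lie(J)$ is the same for $v=y$ and $v=\infty$. Since $Y_\infty=\T$, Nakayama's lemma gives the claim.

(2) Suppose $p\notin\fm$ and $\fm$ is not Eisenstein. By (\ref{eqTate}), $L_y/\fm L_y$ is an unramified quotient of the restriction of $V=\Ta_\fm/\fm\Ta_\fm$ to the decomposition group at $y$. If this quotient had dimension $2$, then $V$ would be ramified only at $x$ and $\infty$. The ramification there is unipotent, hence tame. But the decomposition group at $\infty$ surjects onto the tame fundamental group of $\PP^1_{\F_q}-\{0,\infty\}$, and it preserves a line in $V$. This contradicts Lemma \ref{lemIrr}.

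(3) Suppose $\fm=\fm_\ell$ with $\ell$ an odd divisor of $q^2+1$. Then $\ell\nmid q^2-1$. For $v=\infty$, a Frobenius element acts on the outer terms of (\ref{eqTate}) by $q$ and $1$. For $v=y$, it acts on $Y_y$ and $L_y$ by $-W_y$, because $W_y$ interchanges the two components and acts on $\Sigma$ as the Frobenius; cf. \cite[Prop. 3.8]{Ribet90}. The involution $-W_y$ is a sign $\varepsilon$ in the local ring $\T_\fm$. So the Frobenius acts on the outer terms, completed at $\fm$, by $\varepsilon q^2$ and $\varepsilon$. Both sequences therefore split over $\T_\fm$:
$$
\T_\fm\oplus\fE_\fm\cong\Ta_\fm\cong Y_{y,\fm}\oplus Y_{y,\fm}.
$$
As $\T_\fm$ is local, one of the two summands on the right surjects onto $\T_\fm$. By comparison of ranks, this surjection is an isomorphism.
\end{proof}

\subsection{The prime $\fm_2$}
In this subsection $q$ is odd, $\fm=\fm_2$, and $t$ ranges over $\F_q^\times$.

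\begin{lem}\label{lemPoncelet}
There is a partition $S=S_+\sqcup S_-$ into nonempty sets with the following properties. Let $m_\pm$ be the largest power of $2$ dividing $\#S_\pm$.
\begin{itemize}
\item[(i)] Each $B_t$ preserves $\F_2^{S_+}$ and $\F_2^{S_-}$, and is zero on at least one of them.
\item[(ii)] The common generalized kernel $N_\pm$ of the $B_t$ in $\F_2^{S_\pm}$ can be identified with $\F_2[u]/(u^{m_\pm})$, so that each $B_t$ acts as a multiple of $u$. If $m_\pm>1$, then some $B_t$ acts as $u$.
\item[(iii)] If $y$ is exceptional, then $m_+,m_->1$. Otherwise $m_+=m_-=1$.
\end{itemize}
\end{lem}
\begin{proof}
Let $S_+$ and $S_-$ be the subsets where $Q_0$ takes square and non-square values. Fix a sign, and let $c\in\F_q^\times$ lie in the corresponding square class. Consider the curve
$$
C:\quad Q_\infty=0,\quad Q_0=cZ_4^2
$$
in $\PP^3$. The pencil of quadrics $Q_t-cZ_4^2$ has four distinct singular members, so $C$ is smooth of genus one; in particular, it has a rational point. It is a double cover of the conic $Q_\infty$. The covering involution $j$ acts freely on $C(\F_q)$, with quotient $S_\pm$.

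Let $E=\Pic^0(C)$, and let $\kappa$ be the class of a fiber of the double cover. We use the classical description of the secants of $C$; cf. \cite{GH}. For $P\in E$, the lines spanned by the divisors in $|\kappa+P|$ and $|\kappa-P|$ form the two rulings of a quadric in the pencil. This identifies $E$ with the curve of rulings
$$
z^2=-c\det(Q_t).
$$

The entry $B_t(s,s')$ is odd exactly when $\overline{ss'}$ is tangent to $Q_t$. If $r\in C(\F_q)$ lies over $s$, then the two tangents from $s$ to $Q_t$ are the projections of the two lines through $r$ on $Q_t=cZ_4^2$. These lines meet $C$ again at $j(r)\pm P$, where $P\in E$ lies over $t$. Consequently, on $\F_2^{S_\pm}=\F_2[C(\F_q)/j]$, the operator $B_t$ is
$$
[r]\mapsto[r+P]+[r-P]
$$
if $P$ is rational, and is zero otherwise. For a given $t$, the point $P$ is rational for only one of the two square classes of $c$. This proves (i).

The group $E(\F_q)$ has a single point of order $2$, and has $2\,\#S_\pm$ elements. So it is $\Z/2m\Z\times O$, where $m=m_\pm$ and $O$ has odd order. The sum of the translations by $O$ is an idempotent, equal to $1$ plus a sum of certain $B_t$. Its image thus contains $N_\pm$, and is isomorphic to $\F_2[\bar C/j]$, where $\bar C=C(\F_q)/O$. All $B_t$ are nilpotent on this image, since they lie in the augmentation ideal of $\F_2[\Z/2m\Z]$. So the image equals $N_\pm$.

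The involution $j$ acts freely on $\bar C$, because a stable orbit of odd size would contain a fixed point. We may therefore identify $\bar C$ with $\Z/2m\Z$ so that $j(i)=-1-i$. Then $[0],\dots,[m-1]$ is a basis of $N_\pm$. If $m>1$, then $u:[i]\mapsto[i-1]+[i+1]$ is one of the $B_t$, and $[0]$ is a cyclic vector for it. The other $B_t$ are nilpotent and commute with $u$. This proves (ii).

Finally, $E$ has an equation $z^2=w(w^2+a'w+b')$ with $b'/b$ a square. The descent homomorphism $E(\F_q)\to\F_q^\times/\F_q^{\times2}$ sends $(0,0)$ to $b'$. If $b$ is not a square, then $(0,0)\notin2E(\F_q)$, so $m=1$. If $b$ is a square, then the isogenous curve $z^2=w(w^2-2a'w+a'^2-4b')$ has all its $2$-torsion rational, so $4\mid\#E(\F_q)$.
\end{proof}

\begin{prop}\label{propTwo}\hfill
\begin{itemize}
\item[(i)] The space $(M/2M)[\fm]$ has dimension one, and $\End_{\T_\fm}(M_\fm)=\T_\fm$.
\item[(ii)] $M_\fm\cong\T_\fm$ if and only if $y$ is not exceptional.
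\item[(iii)] If $y$ is exceptional and $q\equiv1\pmod4$, then $M_\fm$ has a cyclic submodule of index $2$.
\end{itemize}
\end{prop}
\begin{proof}
Let $\one_\pm$ be the characteristic function of $S_\pm$. Since $B_t\one=(q+1)\one$, Lemma \ref{lemPoncelet} shows that $\one_\pm$ is killed by all $B_t$ modulo $2$. So it is the element $u^{m_\pm-1}$ of $N_\pm$. By (\ref{eqml}),
\begin{equation}\label{eqMod2}
M_\fm/2M_\fm=(N_+\oplus N_-)/\F_2(\one_++\one_-).
\end{equation}
For $w\in\F_2^S$, the vector $B_tw$ vanishes on $S_+$ or on $S_-$, so it is never equal to $\one$. Hence
\begin{equation}\label{eqSocle}
B_tw\in\F_2\one\text{ for all }t\quad\Longrightarrow\quad w\in\F_2\one_++\F_2\one_-.
\end{equation}
This gives the first claim of (i). By Nakayama's lemma, the $\Z_2$-dual of $M_\fm$ is then cyclic, hence free of rank one, and the second claim follows. By (\ref{eqMod2}) and Lemma \ref{lemPoncelet}, $M/\fm M$ has dimension $2$ if $y$ is exceptional and dimension $1$ otherwise. This proves (ii).

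For (iii), take $\theta=[s_+]+[s_-]$ with $s_\pm\in S_\pm$. The sum of the coordinates over $S_\pm$ vanishes modulo $2$ on the image of each $B_t$, but not on $\theta$. So the component of $\theta$ in $N_\pm$ is a unit. By Lemma \ref{lemPoncelet}, the image of $\T\theta$ in (\ref{eqMod2}) contains the images of $uN_+$ and $uN_-$, and has codimension one. Thus $M_\fm/\T_\fm\theta$ is a nontrivial cyclic group.

Suppose it has a quotient $\Z/4\Z$. The quotient map is a function $f:S\to\Z/4\Z$ with sum zero, which is nonzero modulo $2$, kills $\theta$, and is an eigenvector of each $B_t$ with even eigenvalue. By (\ref{eqSocle}) and $f(\theta)=0$, we have $f=\one+2w$ for some $w\in\F_2^S$. The eigenvector equation now gives $B_tw\in\F_2\one$. By (\ref{eqSocle}) again, $w$ is a combination of $\one_+$ and $\one_-$, so its support has even size. Then the sum of $f$ is $q+1\equiv2\pmod4$, a contradiction.
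\end{proof}

\section{Jacquet-Langlands isogeny}

\subsection{Homomorphisms and their kernels}
By Lemma \ref{lemHom}, the action on $Y_\infty$ embeds $\Hom(J,J')$ into $M$. The image has finite index, since $J$ and $J'$ are isogenous. So every $\theta\in M$ defines an element of $\Hom(J,J')\otimes\Q$, and hence a Galois equivariant map of rational Tate modules. We first study its integrality.

\begin{lem}\label{lemNonEis}
Assume $\fm$ is not Eisenstein and $p\notin\fm$. Every $\theta\in M$ maps $\Ta_\fm$ into $\Ta'_\fm$, and some $\theta$ does so bijectively. Moreover, $\Phi'_{y,\fm}=0$.
\end{lem}
\begin{proof}
By Lemma \ref{lemIrr} and Nakayama's lemma, $Y_{\infty,\fm}$ generates $\Ta_\fm$ over $\T_\fm[G_F]$. This gives the first claim. By Proposition \ref{propFree} we may choose $\theta$ generating $M_\fm$. As $\Phi_{\infty,\fm}=\Phi'_{\infty,\fm}=0$, this $\theta$ is bijective on the $\fm$-parts of both outer terms of (\ref{eqTate}) for $v=\infty$, hence on $\Ta_\fm$. It is then bijective on $Y_{y,\fm}$ and $L_{y,\fm}$, so $\Phi'_{y,\fm}\cong\Phi_{y,\fm}=0$.
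\end{proof}

\begin{lem}\label{lemSplit}
Assume $q$ is odd. Let $\fm=\fm_2$, and let $P$ be the point of order $2$ in $\cC_0$. Then $P$ spans $(Y_y/2Y_y)[\fm]$, and
$$
\Ta_\fm=Y_{\infty,\fm}\oplus Y_{y,\fm},\qquad \Ta'_\fm=Y'_{\infty,\fm}\oplus Y'_{y,\fm}.
$$
\end{lem}
\begin{proof}
The point $P$ is killed by $\fm$. By Theorem \ref{thmPap}(ii), it lies in $Y_y/2Y_y$ but not in $Y_\infty/2Y_\infty$. The space $(Y_y/2Y_y)[\fm]$ is a line by Lemma \ref{lemSwitch} and Proposition \ref{propTwo}(i), so $P$ spans it. Thus the intersection of $Y_y/2Y_y$ and $Y_\infty/2Y_\infty$ in $J[2]$ has no $\fm$-torsion, and its $\fm$-part is zero. The map $Y_{\infty,\fm}\oplus Y_{y,\fm}\to\Ta_\fm$ is therefore injective modulo $2$. The ranks agree, so it is an isomorphism.

Now choose an isogeny $\varphi:J\to J'$, and put $n_v=[Y'_{v,\fm}:\varphi Y_{v,\fm}]$. The $2$-primary parts of $\Phi_\infty$, $\Phi'_\infty$, $\Phi_y$, $\Phi'_y$ are supported at $\fm$; for the last group this follows from Lemma \ref{lemNonEis}. Since $q^2+1\equiv2\pmod4$, Theorem \ref{thmPap}(i) and the $\fm$-part of the computation (\ref{eqDeg}) give
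$$
[\Ta'_\fm:\varphi\Ta_\fm]=2n_\infty^2=n_y^2/2.
$$
This index is thus $n_\infty n_y$, which is also the index of $\varphi\Ta_\fm$ in the submodule $Y'_{\infty,\fm}\oplus Y'_{y,\fm}$ of $\Ta'_\fm$.
\end{proof}

Projection along $Y_{\infty,\fm}$ identifies $Y_{y,\fm}$ with $L_{\infty,\fm}$, and similarly for $J'$. For $\fm=\fm_2$ we obtain
\begin{equation}\label{eqSplit}
\Ta_\fm\cong\T_\fm\oplus\fE_\fm,\qquad \Ta'_\fm\cong M_\fm\oplus L'_{\infty,\fm}.
\end{equation}
By functoriality, each $\theta\in M$ acts in these coordinates by $(z_1,z_2)\mapsto(z_1\theta,z_2\theta)$.

\begin{proof}[Proof of Theorem \ref{thmMain}]
(i) Let $\theta\in M$. Write $i:L_\infty\to Y_\infty\otimes F_\infty^\times$ and $i'$ for the embeddings of the period lattices. Recall that $\theta L_\infty\subset L'_\infty$. A nonzero multiple of $\theta$ is a homomorphism, so
$$
\theta\circ i-i'\circ\theta\in\Hom(L_\infty,Y'_\infty\otimes F_\infty^\times)
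$$
is a torsion element. The torsion subgroup of $F_\infty^\times$ has order $q-1$. Hence $(q-1)\theta$ is a homomorphism over $F_\infty$. Homomorphisms of abelian varieties are defined over $\bar F$, so by Lemma \ref{lemHom} it is defined over $F$.

To divide it by $q-1$, it suffices to check that $\theta\Ta_\fm\subset\Ta'_\fm$ for all $\fm$ containing $q-1$. If $\fm$ is not Eisenstein, this is Lemma \ref{lemNonEis}. Otherwise $\fm=\fm_2$, and it follows from (\ref{eqSplit}). Thus $\Hom(J,J')=M$. The formula for the degree is (\ref{eqDeg}) with $v=\infty$.

(ii) Let $\cK$ be the scheme-theoretic intersection of the kernels. We compare the $\ell$-primary parts of $\cK$ and $\cC_0$. Assume first that $\ell$ is odd or $q$ is even; the case $\ell=p$ is included. By Proposition \ref{propFree} and the Chinese remainder theorem, some $n(\theta)$ is prime to $\ell$. So the order of $\cK_\ell$ divides $q^2+1$. If $\ell\mid q^2+1$, then $\ell\nmid q^2-1$, and the exact sequence
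$$
0\to Y'_\infty\otimes\cO_\infty^\times\to J'(F_\infty)\to\Phi'_\infty
$$
shows that $J'(F)$ has no $\ell$-torsion. Every homomorphism then kills the $\ell$-primary part of $\cC_0$, which therefore equals $\cK_\ell$.

Now let $\ell=2$ and $q$ be odd. By Lemma \ref{lemNonEis}, $\cK_2$ is supported at $\fm=\fm_2$. In the coordinates (\ref{eqSplit}), it consists of the classes modulo $\Ta_\fm$ of the pairs $(z_1,z_2)\in(\T_\fm\otimes\Q)^2$ with
$$
z_1M_\fm\subset M_\fm,\qquad z_2M_\fm\subset L'_{\infty,\fm}.
$$
By Proposition \ref{propTwo}(i) and (\ref{eqPhi}), these conditions mean that $z_1\in\T_\fm$ and $z_2\in(\fE,q+1)_\fm$. Since $(\fE,q+1)/\fE$ has order $q^2+1$, we see that $\cK_2$ is a $\T_\fm$-submodule of order $2$ in $Y_y/2Y_y$. By Lemma \ref{lemSplit}, it is generated by $P$.

(iii) By Propositions \ref{propFree} and \ref{propTwo}(ii), $M$ is invertible. Choose $\theta$ with $n(\theta)$ prime to $N(q^2+1)$. By (i) and (ii), its kernel is $\cC_0\times H$ with $H$ of order $n(\theta)^2$.

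By (i), homomorphisms $J^h\to(J')^h$ are the same as $\T$-linear maps $\T^h\to M^h$. All of them kill $\cC_0^h$. By the analogue of (\ref{eqDeg}), the kernel equals $\cC_0^h$ exactly when $\T^h\to M^h$ is bijective. As $\T$ is noetherian of dimension one, $M^h\cong\T^{h-1}\oplus M^{\otimes h}$. Taking determinants, this module is free if and only if $M^{\otimes h}\cong\T$.

(iv) By Proposition \ref{propFree} and the Chinese remainder theorem, the greatest common divisor of the $n(\theta)$ is the least index $2^k$ of a cyclic submodule of $M_{\fm_2}$. The claims about the degrees now follow from (i) and Proposition \ref{propTwo}.

Suppose $J/\cC_0$ is isomorphic to its dual. Composing such an isomorphism with the quotient map and its dual, we get $\eta\in\End(J)=\T$ of degree $(q^2+1)^2$. Then $\T/\eta\T$ has order $q^2+1$, which is twice an odd number. As $\eta$ kills $P$, it lies in $\fm_2$. So it generates the maximal ideal of $\T_{\fm_2}$, and this ring is a discrete valuation ring. But then $M_{\fm_2}$ is free, contrary to Proposition \ref{propTwo}(ii).
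\end{proof}

For $q$ an odd power of $2$, consider the level $(T+1)(T^2+T+1)$ and the elliptic curve
$$
E_1:\ Y^2+TXY+Y=X^3+T^3+1.
$$

\begin{cor}\label{corOpt}
$E_1$ is the $J^{xy}$-optimal curve in its isogeny class; that is, it embeds into $J^{xy}$.
\end{cor}
\begin{proof}
It is shown in \cite[Prop. 7.10]{Pap} and its proof that $E_1$ embeds into $J$, and that the $J'$-optimal curve is either $E_1$ or one of two curves which admit no isogeny from $E_1$ of degree prime to $3$. By Theorem \ref{thmMain}(iii) there is an isogeny $J\to J'$ of degree prime to $3$. Restricting it to $E_1$ excludes these two curves.
\end{proof}

\subsection{The ideal class}
By Theorem \ref{thmMain}(i) and (ii), Conjecture \ref{conj} holds if and only if $M=\T\theta$ for some $\theta$. In the examples we take $Q_\infty=Z_1Z_3-Z_2^2$, and identify $S$ with $\PP^1(\F_q)$ through $s\mapsto(s^2:s:1)$. The matrices $B_t$ are computed from (\ref{eqInv}) and
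$$
\iota_R(s)=\frac{Z_2s-Z_1}{Z_3s-Z_2},\qquad R=(Z_1:Z_2:Z_3).
$$

We will use the following observation. Let $f$ be a function on $S$ with sum zero, whose values lie in the ring of integers of a number field and generate the unit ideal. Regard $f$ as a linear form on $M$. If $f$ is an eigenvector of $\T$ and $M=\T\theta$, then $f(\theta)$ divides all values of $f$, so \textit{$f(\theta)$ is a unit}.

\begin{proof}[Proof of Theorem \ref{thmEx}]
\textit{The case $q=4$.} After scaling $T$, we have $y=T^2+T+\omega^2$ with $\omega$ a primitive cube root of unity. Use (\ref{eqEven}) with $c=1$. Then $B_0$ is the permutation $s\mapsto s+1$. The rational points of $Q_1$ are
$$
(0:1:0),\quad (0:\omega^2:1),\quad (1:\omega:1),\quad (\omega:\omega:1),\quad (\omega^2:\omega^2:1),
$$
so $B_1[0]=2[0]+2[1]+[\omega^2]$. Hence $\T[0]$ contains $[0]$, $[1]$, $[\omega^2]$ and $[\omega]$, and these span $M$.

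\vspace{0.1in}

\textit{The case $q=5$, $y=T^2+2$.} Take $Q_0=3Z_1^2-Z_3^2$. Then $B_0$ is $s\mapsto-s$, and the rational points of $Q_1$ are $(0:\pm2:1)$, $(3:\pm2:1)$, $(4:\pm1:1)$. Record a $B_0$-invariant function by its values at $0,\infty,\pm1,\pm2$. On such functions $B_1$ acts by
$$
\begin{pmatrix}2&0&4&0\\0&0&2&4\\2&1&2&1\\0&2&1&3\end{pmatrix}.
$$
Let $\beta=(1+\sqrt{21})/2$. The functions
$$
f=(-1,-3,1,1),\qquad g=(-4,\ 2,\ 1-\beta,\ \beta)
$$
have sum zero on $S$, and are eigenvectors with eigenvalues $-2$ and $1+\beta$. These eigenvalues of the matrix are simple, so $f$ and $g$ are eigenvectors of $\T$.

Modulo the ramified prime above $7$ we have $\beta\equiv4$ and $g\equiv4f$. If $M=\T\theta$, then $f(\theta)=\pm1$, so the norm of $g(\theta)$ is congruent to $16\equiv2$ modulo $7$. This is impossible for a unit.

\vspace{0.1in}

\textit{The case $q=8$, $y=T^2+T+1$.} Use (\ref{eqEven}) with $c=1$, so that $B_0$ is $s\mapsto s+1$. Let $\zeta\in\F_8$ satisfy $\zeta^3=\zeta+1$, and take $t=\zeta^3$. The rational points of $Q_t$ are $(\zeta^4:1:0)$ and the points $(Z_1:Z_2:1)$ with
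$$
(Z_1,Z_2)\in\big(\{0,\zeta\}\times\{\zeta,\zeta^5\}\big)\cup\big(\{1,\zeta^3\}\times\{\zeta^3,\zeta^4\}\big).
$$
Record a $B_0$-invariant function by its values at $0,\zeta,\zeta^2,\zeta^4,\infty$. On such functions $B_t$ acts by
$$
\begin{pmatrix}4&2&1&2&0\\2&0&4&1&2\\1&4&2&2&0\\2&1&2&2&2\\0&4&0&4&1\end{pmatrix}.
$$
Let $\beta^3-3\beta+1=0$. The conjugates of $\beta$ are $\beta_1=\beta^2-2$, $\beta_2=\beta$ and $\beta_3=2-\beta-\beta^2$. The functions
$$
f=(-5,1,1,1,4),\qquad g=(1,\ -1-2\beta_1,\ -1-2\beta_2,\ -1-2\beta_3,\ 4)
$$
have sum zero on $S$, and are eigenvectors with the simple eigenvalues $3$ and $2\beta-1$. So they are eigenvectors of $\T$.

Suppose $M=\T\theta$. Then $f(\theta)$ and the norm $\mathrm Ng(\theta)$ both lie in $\{\pm1\}$. Modulo the totally ramified prime above $3$ we have $\beta\equiv-1$ and $g\equiv f$. Hence $\mathrm Ng(\theta)\equiv f(\theta)^3\pmod3$, which forces $\mathrm Ng(\theta)=f(\theta)$.

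On the other hand, represent $\theta$ by a vector with coordinate $0$ at $\infty$. Let $n_0,\dots,n_3$ be the sums of its coordinates over the four remaining orbits of $B_0$, in the order above, and put $n=n_0-n_1-n_2-n_3$. Then
$$
f(\theta)=-4n_0-n,\qquad g(\theta)=n-2(n_1\beta_1+n_2\beta_2+n_3\beta_3).
$$
So $n$ is odd. Since the $\beta_i$ have trace zero, $\mathrm Ng(\theta)\equiv n^3\equiv-f(\theta)\pmod4$. This is a contradiction.
\end{proof}

\end{document}
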